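\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ug}{\underline{g}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1}}.}

\title{Systems of Variational Inequalities with Interconnected Bilateral Obstacles: Exact Conditions of Well-Posedness for Continuous Switching Costs}
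\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-max system of a zero-sum switching game is known to have a unique viscosity solution when the generators are monotone and no loop of modes is free at any point. We remove the first hypothesis and determine how far the second can be relaxed for merely continuous switching costs. If the costs of one player obey the strict triangle inequality, or are smooth, we obtain a necessary and sufficient condition on the costs. An example shows that some such restriction is needed for this condition to be sufficient. For arbitrary continuous costs we give a sufficient condition in terms of scalar obstacle problems, which is also necessary when the costs do not depend on the modes. For the heat operator on $\R^k$ and costs of H\"older--Zygmund class $\alpha\in(0,2)$, free loops can be allowed on a closed set if and only if its $(k+\alpha)$-dimensional parabolic Hausdorff measure is zero.
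\end{abstract}

\noindent\textbf{AMS Classification subjects}: 49N70, 49L25, 60H30, 35K85, 91A15.

\medskip\noindent\textbf{Keywords}: Switching games, variational inequalities, free loops, reflected backward stochastic differential equations, penalization, removable sets.

\section{Introduction}

This paper deals with the Bellman--Isaacs equations of a game in which two opponents switch, at a cost, between finitely many modes. The maximizer chooses $i\in\Gamma^1$ and pays $\ug_{ii'}$ to move from $i$ to $i'$. The minimizer chooses $j\in\Gamma^2$ and pays $\bar g_{jj'}$ to move from $j$ to $j'$.

Our aim is to find the switching costs for which the following system is well posed on $Q:=[0,T]\times\R^k$: for every $p=(i,j)\in\Gamma:=\Gamma^1\times\Gamma^2$,
\begin{equation}\label{minmax}
\min\big\{v^p-L^p[v],\ \max\{v^p-U^p[v],\ H^p[v]\}\big\}=0,\qquad v^p(T,\cdot)=h^p.
\end{equation}
Here
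\begin{gather*}
H^p[v]:=-\partial_tv^p-\cL v^p-f^p(t,x,v,\sigma^\top D_xv^p),\qquad
\cL\varphi:=b^\top D_x\varphi+\tfrac12\mathrm{Tr}[\sigma\sigma^\top D^2_{xx}\varphi],\\
L^{ij}[v]:=\max_{i'\ne i}\,(v^{i'j}-\ug_{ii'}),\qquad U^{ij}[v]:=\min_{j'\neq j}\,(v^{ij'}+\bar g_{jj'}).
\end{gather*}
Reversing the priority of the two obstacles gives the companion system
\begin{equation}\label{maxmin}
\max\big\{v^p-U^p[v],\ \min\{v^p-L^p[v],\ H^p[v]\}\big\}=0,\qquad v^p(T,\cdot)=h^p.
\end{equation}

Systems of this kind were studied by Ishii and Koike (1991) (\cite{IK}) in bounded domains and by Tang and Hou (2007) (\cite{TH}) for costs independent of the state. Our starting point is the theorem of Djehiche, Hamad\`ene and Morlais (2015) (\cite{DHM}, Theorem 5.4). It says that (\ref{minmax}) has a unique solution of polynomial growth, which is continuous and is the limit of a penalization scheme. It requires that $f^p$ be non-decreasing in $v^q$ for $q\ne p$. It also requires the \emph{no free loop property}: at every point of $Q$, the two players pay different total amounts along every simple loop of $\Gamma$. Under the same hypotheses, Djehiche, Hamad\`ene, Morlais and Zhao (2017) (\cite{DHMZ}) showed that (\ref{minmax}) and (\ref{maxmin}) have the same solution, provided that the costs of one player are $\cC^{1,2}$ and obey the strict triangle inequality, and that $f$ is bounded in its last two arguments. The no free loop property is also assumed in the later uniqueness results of El Asri and Mazid (\cite{EM}) and Hamad\`ene and Mu (\cite{HMu}). Hu and Tang (\cite{HT}) solved the related backward SDE for constant costs without it, and left uniqueness open. For a single player, Hamad\`ene, Mnif and Neffati (\cite{HMN}) removed the monotonicity of $f$, and Aleksanyan (\cite{Al}) showed that free loops may destroy uniqueness.

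The no free loop property is restrictive. If each player has a single cost function, $\ug(t,x)$ and $\bar g(t,x)$ respectively, it forces one of the two functions to be strictly larger than the other on the whole of $Q$.

Our main result is Theorem \ref{main}. We assume no monotonicity, and we only ask that the loops run by a single player have positive cost. We prove the implications
\[
\text{(N)}\ \Longrightarrow\ \text{(\ref{minmax}) is well posed for all data }(f,h)\ \Longrightarrow\ \text{(C)},
\]
where (N) and (C) involve only the costs and the operator $\cL$. Condition (N) says that the reflection terms of some scalar obstacle problems do not charge the set where a loop is free. It is void under the no free loop property, so the first implication contains the theorems of \cite{DHM} and \cite{DHMZ} just quoted. Condition (C) is of Mokobodzki type: it bears on the semimartingales that satisfy the obstacle constraints. We prove that (C) is \emph{necessary and sufficient} as soon as the costs of one player obey the strict triangle inequality or are $\cC^{1,2}$. In the first case the costs of both players may be merely continuous. This covers in particular every game in which one player has two modes. For the remaining costs we have no exact criterion, and Example \ref{ex} shows that (C) is not one.

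For non-smooth costs, the answer is not decided by the time that the underlying diffusion spends on free loops. Take $k=1$ and $\cL=\frac12\partial_{xx}^2$. The system is well posed for $\ug=1$, $\bar g=1+|x|$, and it is not for $\ug=1+|x|$, $\bar g=1+2|x|$, although in both cases the costs agree only at $x=0$. Theorem \ref{haus} gives the exact balance between the regularity of the costs and the size of the set of free loops. In the other direction, rough costs can make the system well posed even though freezing them at any point gives an ill-posed one. We also show that, for non-degenerate diffusions, any continuous costs $(\ug,\theta\bar g)$ give a well-posed system for all but countably many $\theta>0$.

The method is probabilistic. The limits of the two penalization schemes of \cite{DHM} turn out to be the largest and the smallest solutions. They may be discontinuous, but they are continuous along the diffusion. We take the Snell envelope of the gap between them and locate the times at which its compensator grows. Several tools are borrowed. Following tight constraints inside the set of modes where the gap is largest is the argument of \cite{IK,DHM}. That ordered obstacles make (\ref{minmax}) and (\ref{maxmin}) equivalent is observed in \cite{DHMZ}. Working locally between two barriers goes back to Hamad\`ene and Hassani (\cite{HH}), and freezing the coupling to avoid monotonicity is in the spirit of \cite{HMN}. Theorem \ref{haus} is modelled on the removability theorems of Carleson (\cite{Ca}) and Kr\'al (\cite{Kr}), and the use of an obstacle problem in such questions is due to Kilpel\"ainen and Zhong (\cite{KZ}).

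The paper is arranged as follows. Section 2 contains the assumptions and the geometry of the constraints. In Section 3 we study the limits of the approximation schemes. In Section 4 we state (C) and (N) and prove that the two limits agree. In Section 5 we remove monotonicity, prove that (C) is necessary and obtain the main theorem. Section 6 gives explicit criteria and examples. The Appendix collects the results on backward SDEs and semimartingales that we use.

\section{Preliminaries and notation}

The sets $\Gamma^1$ and $\Gamma^2$ are finite, with at least two elements each. For $y\in\R^\Gamma$ we put $|y|=\max_p|y^p|$. We write $\Pi_g$ for the class of functions of polynomial growth in $x$, uniformly in $t$.

A \emph{lower arrow} $p\to q$ joins $p=(i,j)$ to $q=(i',j)$, $i'\ne i$, and has cost $\ug_{ii'}$. An \emph{upper arrow} joins $p=(i,j)$ to $q=(i,j')$, $j'\ne j$, and has cost $\bar g_{jj'}$. The \emph{slack} of an arrow at $(t,x,y)\in Q\times\R^\Gamma$ is
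\[
\ell_{p,q}:=y^p-y^q+\ug_{ii'}(t,x)\quad\text{(lower arrow)},\qquad \ell_{p,q}:=y^q-y^p+\bar g_{jj'}(t,x)\quad\text{(upper arrow)}.
\]
The arrow is \emph{tight} if its slack is zero. Let $\cD(t,x)$ be the set of $y$ for which all slacks are non-negative, that is, $L^p[y]\le y^p\le U^p[y]$ for all $p$. A function $u$ is \emph{$\cD$-valued} if $u(t,x)\in\cD(t,x)$ on $Q$.

A \emph{loop} $\gamma$ is a closed path that uses no arrow twice. It is \emph{simple} if it visits no mode twice. We denote by $\uG_\gamma$ (resp.\ $\bar G_\gamma$) the total cost of its lower (resp.\ upper) arrows. If all the arrows of $\gamma$ are tight, then $\uG_\gamma=\bar G_\gamma$. The \emph{free loop set} is the closed set
\[
\Sigma_0:=\{(t,x)\in Q:\ \uG_\gamma(t,x)=\bar G_\gamma(t,x)\text{ for some simple loop }\gamma\}.
\]

We use the following assumptions, numbered as in \cite{DHM}.
\begin{itemize}
\item[\textbf{(H0)}] $b:Q\to\R^k$ and $\sigma:Q\to\R^{k\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.
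\item[\textbf{(H1)}] Each $f^p:Q\times\R^\Gamma\times\R^d\to\R$ is continuous at every $(t,x)$ uniformly in $(y,z)$, and Lipschitz in $(y,z)$ with a constant $C_f$. Moreover $f^p(\cdot,\cdot,0,0)\in\Pi_g$.
\item[\textbf{(H2)}] $f^p$ is non-decreasing in $y^q$ for $q\neq p$.
\item[\textbf{(H3)}] $h$ is continuous, belongs to $\Pi_g$, and $h(x)\in\cD(T,x)$ for all $x$.
\item[\textbf{(H4$'$)}] The costs are continuous, non-negative and in $\Pi_g$. A loop whose arrows are all lower, or all upper, has positive total cost at every point of $Q$.
\item[\textbf{(H5)}] For at least one of the two families $g=\ug$ and $g=\bar g$, either all its members belong to $\cC^{1,2}(Q)$, or the strict triangle inequality $g_{ii''}<g_{ii'}+g_{i'i''}$ holds on $Q$ for all distinct $i,i',i''$.
\end{itemize}
Assumptions (H0) and (H4$'$) hold throughout, and by \emph{data} we mean a pair $(f,h)$ satisfying (H1) and (H3). Assumptions (H2) and (H5) are made only where stated. The no free loop property (H4) of \cite{DHM} is (H4$'$) together with $\Sigma_0=\emptyset$.

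\begin{defn}\label{visc}
An upper (resp.\ lower) semicontinuous function $v:Q\to\R^\Gamma$ is a \emph{subsolution} (resp.\ \emph{supersolution}) of (\ref{minmax}) if $v(T,\cdot)\le h$ (resp.\ $\ge h$) and the following holds. Whenever $\varphi\in\cC^{1,2}$ and $v^p-\varphi$ has a local maximum (resp.\ minimum) at a point of $[0,T)\times\R^k$, the left-hand side of the $p$-th equation, computed there with the derivatives of $\varphi$, is $\le0$ (resp.\ $\ge0$). A locally bounded function $v$ is a \emph{viscosity solution} if its upper envelope $v^*$ is a subsolution and its lower envelope $v_*$ is a supersolution. The same terms apply to the other systems below.

We say that (\ref{minmax}) is \emph{well posed} if, for all data $(f,h)$, it has exactly one viscosity solution in $\Pi_g$.
\end{defn}

As in \cite{DHM}, solutions are not assumed to be continuous. The formulation with limiting jets used there is equivalent to this one under (H2), and also for continuous functions.

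The next notion describes groups of modes whose values can be moved up or down together without changing the set of tight arrows.

\begin{defn}
Let $y\in\cD(t,x)$. A non-empty set $S\subset\Gamma$ is a \emph{free block} of $(t,x,y)$ if a tight arrow starts from every mode of $S$, and no tight arrow has exactly one of its ends in $S$. We denote by $S^+$ (resp.\ $S^-$) the set of modes of $S$ from which no tight upper (resp.\ lower) arrow starts.

For a loop $\gamma$, we let $\Sigma_\gamma$ be the set of $(t,x)$ such that, for some $y\in\cD(t,x)$, the loop $\gamma$ is tight and lies in a free block.
\end{defn}

The triples $(t,x,y)$ with $y\in\cD(t,x)$ and a prescribed set of tight arrows form a $\sigma$-compact set. Hence $\Sigma_\gamma$ is $\sigma$-compact. A tight loop contains a tight simple loop, so
\begin{equation}\label{incl}
\Sigma_\gamma\subset\Sigma_0\cap\{\uG_\gamma=\bar G_\gamma\}.
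\end{equation}

\begin{lem}\label{geom}
(i) The set $\cD(t,x)$ is convex and contains $0$. Its interior consists of the points where all slacks are positive, and is dense in it.

(ii) For any $y\in\R^\Gamma$, $i\ne i'$ and $j\ne j'$,
\begin{equation}\label{square}
\ell_{ij,\,i'j}+\ell_{ij,\,ij'}=\ell_{ij',\,i'j'}+\ell_{i'j,\,i'j'}.
\end{equation}

(iii) Every free block $S$ contains a tight loop with arrows of both types, which passes from upper to lower arrows only at modes of $S^+$, and from lower to upper arrows only at modes of $S^-$. In particular $S^+$ and $S^-$ are not empty.

(iv) If $\ug$ obeys the strict triangle inequality and $y\in\cD(t,x)$, no tight lower arrow starts at the end of another one. The same holds for $\bar g$ and upper arrows.
\end{lem}

\begin{proof}
(i) It is enough to find one point with positive slacks. By (H4$'$), for small $\eps>0$ all loops of $\Gamma^1$ have positive length for the weights $\ug_{ii'}(t,x)-\eps$. Let $\alpha_i$ be the length of a shortest path from a fixed mode to $i$. Then $\alpha_{i'}-\alpha_i<\ug_{ii'}(t,x)$. Define $\beta_j$ in the same way from $\bar g$, and take $y^{ij}=\alpha_i-\beta_j$.

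(ii) Both sides equal $y^{ij'}-y^{i'j}+\ug_{ii'}+\bar g_{jj'}$.

(iii) At each mode of $S$, select one tight lower arrow and one tight upper arrow, when they exist. Walk along selected arrows, changing type only when forced to. Each arrow determines the next, so the walk is eventually periodic. One period is the required loop. It has arrows of both types by (H4$'$).

(iv) Two consecutive tight lower arrows give $y^{ij}=y^{i''j}-\ug_{ii'}-\ug_{i'i''}$. This contradicts (H4$'$) if $i''=i$, and it contradicts $y^{ij}\ge y^{i''j}-\ug_{ii''}$ otherwise.
\end{proof}

\section{Approximation schemes and their limits}

Let $B$ be a $d$-dimensional Brownian motion with completed filtration $(\cF_s)$. For $(t,x)\in Q$, let $X=X^{t,x}$ solve
\[
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s\quad(t\le s\le T),\qquad X_t=x.
\]
The moments of $\sup_s|X_s|$ are bounded locally uniformly in $(t,x)$. For a process $Y$, costs and obstacles are evaluated at $(s,X_s)$. A continuous semimartingale $V$ is written $dV=dA^V+Z^VdB$, and the signed measure $dA^V$ is called its \emph{drift}. We use the same notation for semimartingales on a random open set (see Appendix A3). We shall often use the following consequence of Tanaka's formula:
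\begin{equation}\label{touch}
\text{if }V\le V',\text{ then on the set }\{V=V'\}\text{ we have }Z^V=Z^{V'}\text{ a.e.\ and }dA^V\le dA^{V'}.
\end{equation}

Let the data satisfy (H2). The decreasing and increasing schemes of \cite{DHM} are, for $m\ge0$,
\begin{align}
\min\big\{v^p-L^p[v],\ H^p[v]+m(v^p-U^p[v])^+\big\}&=0,\qquad v^p(T,\cdot)=h^p,\label{dec}\\
\max\big\{v^p-U^p[v],\ H^p[v]-m(v^p-L^p[v])^-\big\}&=0,\qquad v^p(T,\cdot)=h^p.\label{inc}
\end{align}
Each has obstacles on one side only. By Appendix A1 they obey the comparison principle in $\Pi_g$ and have continuous solutions $\bar v_m$ and $\uv_m$ in $\Pi_g$. The process $\bar Y^m_s=\bar v_m(s,X_s)$ satisfies $\bar Y^{m,p}\ge L^p[\bar Y^m]$ and
\begin{equation}\label{rbsde}
d\bar Y^{m,p}=-f^p(s,X_s,\bar Y^m,\bar Z^{m,p})\,ds+m\big(\bar Y^{m,p}-U^p[\bar Y^m]\big)^+ds-d\bar K^{m,p}+\bar Z^{m,p}dB,
\end{equation}
where $\bar K^{m,p}$ is continuous, non-decreasing, and grows only when $\bar Y^{m,p}=L^p[\bar Y^m]$.

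Changing $v$ into $-v$ and exchanging the players swaps (\ref{minmax}) with (\ref{maxmin}), and (\ref{dec}) with (\ref{inc}). This is what we mean below by symmetry. Note also that the left-hand side of (\ref{minmax}) never exceeds that of (\ref{maxmin}).

\begin{prop}\label{extremal}
Assume (H2). Then $\bar v_m$ decreases to a function $\bar v\in\Pi_g$, and $\uv_m$ increases to a function $\uv\in\Pi_g$, with $\uv\le\bar v$. Both limits are $\cD$-valued viscosity solutions of (\ref{minmax}) and of (\ref{maxmin}). In the class $\Pi_g$, every subsolution of (\ref{minmax}) is at most $\bar v$, and every supersolution of (\ref{maxmin}) is at least $\uv$.
\end{prop}

\begin{proof}
Every subsolution of (\ref{minmax}) is a subsolution of (\ref{dec}), and so is $\bar v_{m+1}$. The function $\uv_n$ is a subsolution of (\ref{maxmin}), hence of (\ref{minmax}). Comparison and symmetry give the monotone convergence, the bounds $\uv_0\le\uv\le\bar v\le\bar v_0$, and the last assertion. These bounds also give the terminal conditions for the envelopes. By symmetry it remains to study $\bar v$, which is upper semicontinuous and satisfies $\bar v^p\ge L^p[\bar v]$.

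\step1 \emph{$\bar v$ is a subsolution of (\ref{minmax}).} This is the argument of \cite{DHM}, Proposition 5.1. Let $\bar v^p-\varphi$ have a strict local maximum at a point $e\in[0,T)\times\R^k$ where $\bar v^p>L^p[\bar v]$. The function $\bar v$ is the upper half-relaxed limit of $(\bar v_m)$ (see \cite{CIL}, Section 6). Along a subsequence, $\bar v_m^p-\varphi$ therefore has local maxima at points $e_m\to e$, with
\[
\bar v^p_m(e_m)\to\bar v^p(e),\qquad \limsup_m\bar v^q_m(e_m)\le\bar v^q(e)\quad\text{for all }q.
\]
For large $m$ we have $\bar v^p_m>L^p[\bar v_m]$ at $e_m$, so the second entry in (\ref{dec}) is non-positive there. Letting $m\to\infty$ and using (H2), we get $H^p\le0$ and $\bar v^p\le U^p[\bar v]$ at $e$.

\step2 \emph{$\bar v$ is $\cD$-valued.} At time $T$ this is (H3). Let $e\in[0,T)\times\R^k$. Maximizing $\bar v^p-n|\cdot-e|^2$ near $e$ gives points $e_n\to e$ at which Step 1 applies, with $\bar v^p(e_n)\to\bar v^p(e)$. Since $L^p[\bar v]$ and $U^p[\bar v]$ are upper semicontinuous, it follows that at $e$
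\[
\bar v^p>U^p[\bar v]\ \Longrightarrow\ \bar v^p=L^p[\bar v].
\]
Suppose that $\ell_{ij,ij'}<0$ at $(e,\bar v(e))$. Then some arrow $(i,j)\to(i',j)$ is tight. Lower slacks are non-negative, so (\ref{square}) gives $\ell_{i'j,i'j'}<0$. Iterating, we obtain a tight loop of lower arrows, which contradicts (H4$'$). Thus $\bar v$ is $\cD$-valued. By Step 1, it is then a subsolution of (\ref{maxmin}) as well.

\step3 \emph{$\bar v_*$ is a supersolution of both systems.} Each $\bar v_m$ is a supersolution of (\ref{minmax}), because the penalty vanishes where $\bar v_m^p<U^p[\bar v_m]$. The lower half-relaxed limit of this decreasing sequence is $\bar v_*$. The left-hand side of the $p$-th equation is continuous, and non-increasing in $v^q$ for $q\ne p$. So we can pass to the limit at local minima as in Step 1.
\end{proof}

In the rest of this section, \emph{$f$ does not depend on $y$}. We write $f^p(s,z)$ for $f^p(s,X_s,z)$, and we set
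\[
\bar Y_s:=\bar v(s,X_s),\qquad \uY_s:=\uv(s,X_s).
\]
Let $Y$ be a continuous semimartingale with $Y_s\in\cD(s,X_s)$. Define $K^p$ by $dY^p=-f^p(s,Z^p)\,ds-dK^p+Z^pdB$, and put
\begin{equation}\label{defect}
R^+_s[Y]:=\sum_p\int_t^s\ind_{\{Y^p>L^p[Y]\}}(dK^p)^+,\qquad
R^-_s[Y]:=\sum_p\int_t^s\ind_{\{Y^p<U^p[Y]\}}(dK^p)^-.
\end{equation}
These two processes add up the pushes that the obstacles do not justify.

\begin{lem}\label{barrier}
Let $Y$ be as above on $[t,\tau]$, where $\tau\le T$ is a stopping time. Assume that $Y_t$ is deterministic, and that $\sup_{s\le\tau}|Y_s|$ and $R^\pm_\tau[Y]$ are square integrable. Let $\xi$ be one of the processes
\[
\max_p(Y^p-\bar Y^p)+R^+[Y],\qquad \max_p(\uY^p-Y^p)+R^-[Y].
\]
If $Y$ stays in the interior of $\cD$, we also allow $\xi=\max_p(\bar Y^p-Y^p)+R^-[Y]$. Then $\xi_t\le e^{C_f^2T/2}\|\xi_\tau\|_{L^2}$. If $f$ does not depend on $z$, then $\xi_{\cdot\wedge\tau}$ is a submartingale.
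\end{lem}

\begin{proof}
Let $\xi^m=\max_p(Y^p-\bar Y^{m,p})+R^+[Y]$. Fix a time and a maximizing mode $p$. For every upper arrow $p\to q$ we have $\bar Y^{m,p}-\bar Y^{m,q}\le Y^p-Y^q$, so the penalty in (\ref{rbsde}) vanishes at $p$. If a lower arrow $p\to q$ is tight for $Y$, then $q$ is also maximizing, because $\bar Y^{m,p}\ge L^p[\bar Y^m]$. By (H4$'$), some maximizing mode therefore satisfies $Y^p>L^p[Y]$. Applying (\ref{touch}) with such a mode, we get
\begin{equation}\label{gsub}
dA^{\xi^m}\ge-C_f|Z^{\xi^m}|\,ds.
\end{equation}
The second case is symmetric.

In the third case, let $p$ maximize $\bar Y^{m,p}-Y^p$. No lower arrow $p\to q$ is tight for $\bar Y^m$, since its slack for $Y$ is positive and $q$ would give a larger value. So $\bar K^{m,p}$ does not grow while $p$ is maximizing. The penalty has the favourable sign, and (\ref{gsub}) holds for the corresponding process $\xi^m$.

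By (\ref{gsub}), $\xi^m_{\cdot\wedge\tau}$ is a submartingale after a Girsanov change of measure with kernel bounded by $C_f$. No change is needed if $f$ does not depend on $z$. We conclude by the Cauchy--Schwarz inequality and by dominated convergence as $m\to\infty$.
\end{proof}

\begin{prop}\label{paths}
Let $Y$ be $\bar Y$ or $\uY$. Then $Y$ has continuous paths. Moreover $Y^p$ is a semimartingale on each of the sets $\{Y^p>L^p[Y]\}$ and $\{Y^p<U^p[Y]\}$, and
\begin{equation}\label{signs}
\begin{aligned}
dA^{Y^p}&\ge-f^p(s,Z^{Y^p})\,ds&&\text{on }\{Y^p>L^p[Y]\},\\
dA^{Y^p}&\le-f^p(s,Z^{Y^p})\,ds&&\text{on }\{Y^p<U^p[Y]\}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By symmetry we consider $\bar Y$ only. Put $P_{s,r}\phi(x):=\E[\phi(r,X^{s,x}_r)]$.

\step1 We claim that, for every $\kappa>0$,
\begin{equation}\label{shorttime}
\lim_{\delta\to0}\ \sup\big\{|\bar v(s,x)-P_{s,r}\bar v(x)|:\ |x|\le\kappa,\ 0\le r-s\le\delta\big\}=0.
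\end{equation}
Let $(s_n,x_n)\to(s_0,x_0)$ and $0\le r_n-s_n\to0$. Choose $\zeta$ in the interior of $\cD(s_0,x_0)$. Its slacks have a positive lower bound on a compact neighbourhood of $(s_0,x_0)$ in $Q$. Start $X$ from $(s_n,x_n)$, and let $\tau_n$ be the exit time of $(s,X_s)$ from this neighbourhood, capped at $r_n$. Then $\P(\tau_n<r_n)\to0$.

Consider the continuous martingale $V_s=\E[\bar v(r_n,X_{r_n})|\cF_s]$. As $\bar v$ is $\cD$-valued, the slack at $V_s$ of an arrow with cost $g$ is at least $g(s,X_s)-P_{s,r_n}g(X_s)$. Since $g$ is continuous, this quantity tends to $0$ uniformly in $\omega$ and $s\in[s_n,\tau_n]$. For fixed $\eps\in(0,1)$ and large $n$, the martingale $V^\eps=(1-\eps)V+\eps\zeta$ therefore stays in the interior of $\cD$ up to $\tau_n$.

The variables $V_{\tau_n}$ and $\bar Y_{\tau_n}$ are bounded in $L^4$, and they agree on $\{\tau_n=r_n\}$. By the Cauchy--Schwarz inequality, $\|R^\pm_{\tau_n}[V^\eps]\|_{L^2}\le C\sqrt{r_n-s_n}$. The first and third cases of Lemma \ref{barrier} now give
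\[
|\bar v(s_n,x_n)-P_{s_n,r_n}\bar v(x_n)|\le C\big(\eps+\P(\tau_n<r_n)^{1/4}+\sqrt{r_n-s_n}\big),
\]
with $C$ independent of $n$ and $\eps$. This proves (\ref{shorttime}).

\step2 For fixed $r$, the continuous martingales $s\mapsto P_{s,r}\bar v_m(X_s)$ decrease to $P_{s,r}\bar v(X_s)$. By Doob's inequality the limit is a.s.\ continuous on $[t,r]$. Let $r$ run over the points of the dyadic partitions of $[t,T]$. By (\ref{shorttime}), on each closed interval of a fine partition, the path of $\bar Y$ is uniformly close to a continuous function. Hence $\bar Y$ is a.s.\ continuous.

\step3 By Dini's theorem, $\bar Y^m\to\bar Y$ uniformly on $[t,T]$, a.s. For $m\ge n$, (\ref{rbsde}) shows that $\bar Y^{m,p}$ satisfies the first inequality of (\ref{signs}) on $\{\bar Y^p>L^p[\bar Y^n]\}$, and the second one on $\{\bar Y^{n,p}<U^p[\bar Y]\}$. By Lemma \ref{closure}, so does $\bar Y^p$. As $n\to\infty$, these open sets increase to those of the statement.
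\end{proof}

Proposition \ref{paths} gives no information on the drift where the two obstacles of a mode meet. Assumption (H5) fills this gap.

\begin{prop}\label{semimart}
Under (H5), $\bar Y$ and $\uY$ are semimartingales on $[t,T]$.
\end{prop}

\begin{proof}
Let $Y$ be either process. By symmetry we may assume that $\bar g$ is $\cC^{1,2}$ or that $\ug$ obeys the strict triangle inequality. Let $\cE$ be the set of tight arrows of some $(t_0,x_0,y_0)$ with $y_0\in\cD(t_0,x_0)$. Let $O$ be the set of times at which all arrows outside $\cE$ have positive slack for $Y$. The finitely many sets $O$ obtained in this way cover $[t,T]$. So it suffices to show that every $Y^p$ is a semimartingale on $O$.

This follows from Proposition \ref{paths} if $\cE$ contains no lower arrow from $p$, or no upper arrow from $p$. For the other modes we use induction on the length of the longest path of upper arrows of $\cE$ starting at $p$, which is finite by (H4$'$). Let $p=(i,j)$. Let $I$ and $J$ be the non-empty sets of indices $i'$ and $j'$ such that $p\to(i',j)$ and $p\to(i,j')$ belong to $\cE$. By induction, $Y^{ij'}$ is a semimartingale on $O$ for $j'\in J$. We look for a semimartingale $W$ on $O$ such that
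\begin{equation}\label{moko}
\max_{i'\in I}\,(Y^{i'j}-\ug_{ii'})\le W\le\min_{j'\in J}\,(Y^{ij'}+\bar g_{jj'}).
\end{equation}
If $\bar g$ is $\cC^{1,2}$, the right-hand side will do. In the other case we take
\[
W:=\max_{i'\in I}\,\min_{j'\in J}\,\big(Y^{i'j}+Y^{ij'}-Y^{i'j'}\big),
\]
which satisfies (\ref{moko}) because $Y_s\in\cD(s,X_s)$. By (\ref{square}), the arrow $(i,j')\to(i',j')$ belongs to $\cE$. By Lemma \ref{geom}(iv), $\cE$ then contains no lower arrow from $(i',j)$ or from $(i',j')$. So $W$ is a semimartingale on $O$.

Fix a stochastic interval contained in $O$. On it, put $\xi=(Y^p-W)^+$ and $dR=|dA^W|+|f^p(s,Z^W)|\,ds$. Where $\xi>0$ we have $Y^p>L^p[Y]$, so $dA^\xi\ge-C_f|Z^\xi|\,ds-dR$ by (\ref{signs}). For $\eps>0$, the process $V=(\xi-\eps)^++R$ is a semimartingale on $\{\xi>0\}$ and on $\{\xi<\eps\}$, hence on the whole interval. Tanaka's formula gives $dA^V\ge-C_f|Z^V|\,ds$. Letting $\eps\to0$ in Lemma \ref{closure}, we see that $\xi$ is a semimartingale. The same argument applies to $(W-Y^p)^+$, and the proof is complete.
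\end{proof}

\section{A comparison result}

We now introduce the two conditions that replace the no free loop property. Neither of them involves $f$ or $h$.

Let $u$ be a $\cD$-valued Borel function and let $(t,x)\in Q$. We call $Y_s=u(s,X^{t,x}_s)$ a \emph{test process} if it is a continuous semimartingale on $[t,T]$. We then set
\[
d\nu:=ds+\sum_p|dA^{Y^p}|,\qquad \dot A^p:=dA^{Y^p}/d\nu,
\]
and we choose these densities predictable.

\begin{defn}
\emph{Condition (C)} holds if every test process has, almost surely, the following two properties.
\begin{itemize}
\item[(C1)] For Lebesgue-almost every $s$, the triple $(s,X_s,Y_s)$ has no free block.
\item[(C2)] For $\nu$-almost every $s$, it has no free block $S$ such that $\dot A^p_s<0$ for all $p\in S^+$ and $\dot A^p_s>0$ for all $p\in S^-$.
\end{itemize}
\end{defn}

The signs in (C2) are those produced by reflection on a lower and on an upper obstacle. Given (C1), property (C2) concerns only singular drifts, such as local times.

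The second condition is scalar. For a continuous function $c\ge0$ in $\Pi_g$ and an integer $N\ge1$, let
\begin{equation}\label{cN}
c_N(t,x):=\inf_{t\le\tau\le T}\E\big[c(\tau,X^{t,x}_\tau)+N(\tau-t)\big],
\end{equation}
where the infimum is over stopping times. By Appendix A2, $c_N$ is continuous and the drift of $c_N(s,X_s)$ is $d\mu^N-N\,ds$. Here $\mu^N$ is continuous, non-decreasing, and grows only when $c_N(s,X_s)=c(s,X_s)$. Clearly $0\le c_N\le c$. Nearly optimal stopping times satisfy $\E[\tau-t]=O(1/N)$, so Fatou's lemma gives $c_N\uparrow c$.

\begin{defn}
A Borel set $\Sigma\subset Q$ is \emph{$c$-negligible} if $\int_t^T\ind_\Sigma(s,X_s)\,d\mu^N_s=0$ a.s., for all $N$ and all starting points $(t,x)$. \emph{Condition (N)} holds if $\Sigma_\gamma$ is $(\uG_\gamma\wedge\bar G_\gamma)$-negligible for every loop $\gamma$.
\end{defn}

\begin{lem}\label{scalar}
The set $\Sigma$ is $c$-negligible if and only if the following holds for every starting point. Let $\Delta\le c(s,X_s)$ be a semimartingale on a random open set $O$. Suppose that $dA^\Delta\ge d\kappa-\phi\,ds$ on $O$, where $\kappa$ is continuous, adapted and non-decreasing, and $\phi$ is predictable and locally integrable on $O$. Then $\kappa$ does not charge
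\[
F:=\{s\in O:\ \Delta_s=c(s,X_s),\ (s,X_s)\in\Sigma\}.
\]
In particular, a $c$-negligible set $\Sigma$ is $\lambda c$-negligible for all $\lambda>0$. It is also $c'$-negligible for every continuous $c'$ such that $0\le c'\le c$ on $Q$ and $c'=c$ on $\Sigma$.
\end{lem}

\begin{proof}
For the ``if'' part, take $\Delta_s=c_N(s,X_s)$. Conversely, let $\Sigma$ be $c$-negligible. We may work on a stochastic interval $[\rho,\tau]\subset O$ on which $\Delta$ and $\int|\phi|\,ds$ are bounded. Put $W_s=c_N(s,X_s)$, $\xi=(\Delta-W)^+$ and
\[
F_N:=\{\Delta>W\}\cup\{\Delta=W,\ (s,X_s)\in\Sigma\}.
\]
This set contains $F$. It is not charged by $\mu^N$, because $W_s<c(s,X_s)$ on its first part and $\Sigma$ is negligible. By (\ref{touch}), we have $dA^\xi\ge d\kappa+(N-\phi)\,ds$ on $F_N$. Outside $F_N$ we have $\xi=0$, so $dA^\xi\ge0$ there. Since $0\le\xi\le\Delta^+$, taking expectations yields
\[
\E\int_\rho^\tau\ind_F\,d\kappa\le\E\big[\ind_{\{\rho<\tau\}}(\Delta_\tau-c_N(\tau,X_\tau))^+\big]+\E\int_\rho^\tau(\phi-N)^+ds.
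\]
Both terms on the right tend to $0$ as $N\to\infty$.
\end{proof}

Here is the main result of this section.

\begin{thm}\label{comparison}
Assume either (N), or both (C) and (H5). Then $\bar v=\uv$ for all data such that $f$ does not depend on $y$.
\end{thm}

\begin{proof}
Fix $(t,x)$ and set
\[
M:=\max_p(\bar Y^p-\uY^p),\qquad S_s:=\{p:\ \bar Y^p_s-\uY^p_s=M_s\},\qquad Y:=\tfrac12(\bar Y+\uY).
\]
By Propositions \ref{extremal} and \ref{paths}, $M$ is continuous and non-negative, $\sup_sM_s\in L^2$ and $M_T=0$. By Appendix A2, there is a process $\hat M\ge M$ with $\hat M_T=0$ and
\[
d\hat M=-C_f|\hat Z|\,ds-d\kappa+\hat Z\,dB,
\]
where $\kappa$ is continuous, non-decreasing and carried by $\{\hat M=M\}$. We shall prove that $d\kappa=0$. Uniqueness for backward SDEs then gives $\hat M=0$, so that $M_t=0$ as required.

\step1 \emph{Tight arrows.} An arrow is tight for $Y$ if and only if it is tight for both $\bar Y$ and $\uY$. In that case $\bar Y-\uY$ takes the same value at its two ends, so it cannot have exactly one end in $S_s$.

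Let $p\in S_s$. The slack of a lower arrow from $p$ is at least as large for $\bar Y$ as for $\uY$, and the reverse holds for an upper arrow. Hence, for $p\in S_s$,
\begin{equation}\label{transfer}
Y^p>L^p[Y]\ \Rightarrow\ \bar Y^p>L^p[\bar Y],\qquad\quad Y^p<U^p[Y]\ \Rightarrow\ \uY^p<U^p[\uY].
\end{equation}

\step2 \emph{The support of $\kappa$.} Consider the open set where $\bar Y^p>L^p[\bar Y]$ and $\uY^p<U^p[\uY]$. There, by (\ref{signs}), $V=\bar Y^p-\uY^p$ is a semimartingale with $dA^V\ge-C_f|Z^V|\,ds$. As $V\le\hat M$, (\ref{touch}) shows that $\kappa$ does not charge the part of this set where $V=\hat M$. In view of Step 1, $\kappa$ is therefore carried by
\[
F:=\{s:\ \hat M_s=M_s\text{ and }S_s\text{ is a free block of }(s,X_s,Y_s)\}.
\]

\step3 \emph{Conclusion under (C) and (H5).} By Proposition \ref{semimart}, $\bar Y$ and $\uY$ are semimartingales, so $Y$ is a test process. By (C1), $F$ is Lebesgue-null, and all terms in $ds$ vanish on it. On $F\cap\{s:p\in S_s\}$, (\ref{touch}) gives
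\[
d\kappa\le dA^{\uY^p}-dA^{\bar Y^p}.
\]
Where in addition $p\in S_s^+$, we have $dA^{\uY^p}\le0$ by (\ref{transfer}) and (\ref{signs}), so $2\,dA^{Y^p}\le-d\kappa$. Where $p\in S_s^-$, we have $dA^{\bar Y^p}\ge0$, so $2\,dA^{Y^p}\ge d\kappa$. As $S_s^+\ne\emptyset$, the measure $d\kappa$ has a density with respect to $\nu$. At $\nu$-almost every time where this density is positive, the block $S_s$ has the signs excluded by (C2). Thus $d\kappa=0$.

\step4 \emph{Conclusion under (N).} Now $Y$ is not known to be a semimartingale. Let $\gamma$ be a loop with arrows of both types. Split it into maximal runs of lower arrows from $p_r$ to $q_r$ and of upper arrows from $q_r$ to $p_{r+1}$, where $1\le r\le n$ and $p_{n+1}=p_1$. Let $F_\gamma$ be the set of $s\in F$ such that $\gamma$ is tight for $Y_s$ and lies in $S_s$, with $p_r\in S_s^+$ and $q_r\in S_s^-$ for all $r$. By Lemma \ref{geom}(iii), the finitely many sets $F_\gamma$ cover $F$. Define
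\[
\Delta:=\sum_{r=1}^n\big(\bar Y^{q_r}-\uY^{p_r}-\hat M\big),\qquad
O:=\bigcap_{r=1}^n\big\{\bar Y^{q_r}>L^{q_r}[\bar Y],\ \uY^{p_r}<U^{p_r}[\uY]\big\}.
\]
By (\ref{transfer}), $F_\gamma\subset O$. By Proposition \ref{paths}, $\Delta$ is a semimartingale on $O$, and $dA^\Delta\ge n\,d\kappa-\phi\,ds$ for some locally integrable $\phi$. Moreover
\[
\Delta\le\sum_r(\uY^{q_r}-\uY^{p_r})=\sum_r(\uY^{q_r}-\uY^{p_{r+1}})\le(\uG_\gamma\wedge\bar G_\gamma)(s,X_s).
\]
Indeed, the lower constraints bound the first sum by $\uG_\gamma$, and the upper constraints bound the second by $\bar G_\gamma$. On $F_\gamma$ equality holds throughout, and $(s,X_s)\in\Sigma_\gamma$. By Lemma \ref{scalar}, $\kappa$ does not charge $F_\gamma$. Thus $d\kappa=0$.
\end{proof}

\section{Well-posedness of the system (\ref{minmax})}

We first pass to general generators, and then prove the converse statement.

\begin{prop}\label{fixedpoint}
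The system (\ref{minmax}) is well posed if and only if $\bar v=\uv$ for all data such that $f$ does not depend on $y$. In that case, for all data, the solution is continuous and $\cD$-valued, and it is also the unique viscosity solution of (\ref{maxmin}) in $\Pi_g$.
\end{prop}

\begin{proof}
The ``only if'' part holds because $\bar v$ and $\uv$ both solve (\ref{minmax}). Conversely, assume the equality, and fix data $(f,h)$. For a continuous $w\in\Pi_g$, put $f_w^p(t,x,z)=f^p(t,x,w(t,x),z)$. Let $\Psi(w)$ be the common limit of the two schemes for $(f_w,h)$. It is both upper and lower semicontinuous, it is $\cD$-valued, and it solves both systems with generator $f_w$.

Let $\Phi(t,x)=e^{\lambda(T-t)}(1+|x|^2)^n$ and $\|u\|=\sup_Q|u|/\Phi$. Take $n$ so large that $\|\Psi(0)\|<\infty$. By (H0), we can then choose $\lambda$ such that
\[
-\partial_t\Phi-\cL\Phi-C_f|\sigma^\top D_x\Phi|\ge2C_f\Phi.
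\]
Adding the same function to all components does not change the slacks. So, if $u\in\Pi_g$ is a subsolution of (\ref{minmax}) with generator $f_w+\delta C_f\Phi$, $\delta\ge0$, then $u-\frac\delta2\Phi$ is a subsolution with generator $f_w$. Proposition \ref{extremal} gives
\begin{equation}\label{stab}
u\le\Psi(w)+\tfrac\delta2\Phi.
\end{equation}
The symmetric bound holds for supersolutions of (\ref{maxmin}). Taking $u=\Psi(w')$, we obtain $\|\Psi(w')-\Psi(w)\|\le\frac12\|w'-w\|$. Hence $\Psi$ has a fixed point $v$ in the Banach space of continuous functions of finite norm. This function solves both systems with generator $f$.

Let $u\in\Pi_g$ be a viscosity solution of either system. Then $u^*$ is a subsolution of (\ref{minmax}) and $u_*$ is a supersolution of (\ref{maxmin}). Increase $n$ and $\lambda$ so that $\delta:=\|u-v\|<\infty$. Both envelopes of $u$ lie within $\delta\Phi$ of $v$. So (\ref{stab}) and its symmetric version apply to them with $w=v$. They give $\delta\le\delta/2$, that is, $u=v$.
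\end{proof}

\begin{prop}\label{necessity}
If (\ref{minmax}) is well posed, then (C) holds.
\end{prop}

\begin{proof}
Suppose that the system is well posed and that a test process $Y_s=u(s,X_s)$ violates (C). Write $\nu_s=\nu([t,s])$.

\step1 \emph{A constant generator.} We claim that there are $\delta>0$, $a\in\R^\Gamma$, fixed sets $S,S^+,S^-$ and a predictable set $F\subset(t,T]\times\Omega$ with the following properties. First, $\E\int\ind_F\,d\nu>0$ and $a^p=0$ for $p\notin S$. Second, on $F$ the set $S$ is a free block of $(s,X_s,Y_s)$ with parts $S^\pm$, and
\begin{equation}\label{strict}
\dot A^p+a^p\frac{ds}{d\nu}\le-\delta\quad(p\in S^+),\qquad \dot A^p+a^p\frac{ds}{d\nu}\ge\delta\quad(p\in S^-).
\end{equation}
If (C2) fails, this holds with $a=0$. If (C1) fails, we can choose $F$ inside $\{ds/d\nu\ge1/n\}$ for some $n$. Since $|\dot A^p|\le1$, it then suffices to take $a^p=\mp2n$ on $S^\pm$ and $a^p=0$ elsewhere.

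\step2 \emph{Two processes that differ on the block only.} The space $Q\times\R^\Gamma$ has a countable base. Hence the process $(s,X_s,Y_s)$ takes on $F$ a value $(t_0,x_0,y_0)$ such that, for each neighbourhood of this point, the part of $F$ mapped into it has positive measure.

Choose $\zeta$ in the interior of $\cD(t_0,x_0)$, close to $y_0$. Let $\pi(y)$ be the vector equal to $y$ on $S$ and to $\zeta$ outside $S$. No arrow with exactly one end in $S$ is tight at $(t_0,x_0,y_0)$. So, after decreasing $\delta$, there is a neighbourhood of $(t_0,x_0,y_0)$ on which every arrow not contained in $S$ has slack larger than $\delta$ at $(s,x',\pi(y))$. Let $\chi$ be a smooth function with values in $[0,1]$, compactly supported in this neighbourhood and equal to $1$ on a smaller open one. We shrink $F$ to the times at which $(s,X_s,Y_s)$ lies in the smaller neighbourhood. Set
\[
Y^-_s:=\chi(s,X_s,Y_s)\,\pi(Y_s),\qquad \eta_s:=\delta\,\chi(s,X_s,Y_s)\,e^{-\nu_s},\qquad Y^+:=Y^-+\eta\ind_S.
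\]
These are bounded continuous semimartingales. Both $Y^-$ and $Y^+$ take values in $\cD$, since $\cD$ is convex and contains $0$. Note that $Y^-_s$ is a Borel function of $(s,X_s)$, and that $\eta=\max_p(Y^{+,p}-Y^{-,p})$.

Let $R:=R^+[Y^+]+R^-[Y^-]$, as defined in (\ref{defect}) with the constant generator $a$. On $F$, the tight arrows of $Y^\pm$ are those of $Y$ inside $S$. Outside $S$ the drifts of $Y^\pm$ vanish on $F$. Inside $S$ their densities on $F$ are $\dot A^p$ for $Y^-$ and $\dot A^p-\eta$ for $Y^+$. Only modes of $S^+$ can contribute to $R^-[Y^-]$ on $F$, and only modes of $S^-$ to $R^+[Y^+]$. Since $\eta\le\delta$, (\ref{strict}) gives
\begin{equation}\label{onF}
dR=0,\qquad dA^\eta=-\eta\,d\nu,\qquad \eta>0\qquad\text{on }F.
\end{equation}

\step3 \emph{A solution close to $Y^-$ at a given time.} Let $r'\in(t,T]$ and $\eps\in(0,1)$. We construct data with $f=f(s,x')$ and $f=a$ for $s\le r'$, whose solution $v$ satisfies
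\begin{equation}\label{steer}
\E|v(r',X_{r'})-Y^-_{r'}|\le C\eps,\qquad |v|\le C\ \text{ on }[0,r']\times\R^k.
\end{equation}
In the rest of the proof, $C$ depends only on $a$, $T$ and the bound of the function $\chi\pi$.

We have $Y^-_{r'}=\phi(X_{r'})$ for a bounded Borel function $\phi$ with $\phi(x')\in\cD(r',x')$. By Lusin's theorem, $\phi$ is continuous on a compact set $K$ with $\P(X_{r'}\notin K)<\eps$. For each $x'\in K$, pick an interior point of $\cD(r',x')$ at distance less than $\eps$ from $\phi(x')$. It stays in $\cD$ on a neighbourhood of $(r',x')$. Combine finitely many of these points, and the point $0$, by a smooth partition of unity. This gives a smooth, compactly supported, $\cD$-valued function $\psi$ with $|\psi|\le C$ and $|\psi(r',\cdot)-\phi|\le\eps$ on $K$. Take
\[
h=\psi(T,\cdot),\qquad f=(1-\beta)\,a-\beta\,(\partial_t+\cL)\psi,\qquad \beta(s)=1\wedge n(s-r')^+.
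\]
By well-posedness, $v=\bar v=\uv$. So the first two cases of Lemma \ref{barrier} bound $v$ from both sides. Apply them to $\psi(s,X^{r',x'}_s)$. The generator differs from $-(\partial_t+\cL)\psi$ by a bounded amount during a time at most $1/n$. Hence $|v(r',\cdot)-\psi(r',\cdot)|\le\eps$ for large $n$. Applying them next to the zero process, with $\tau=r'$, gives the bound on $v$. This proves (\ref{steer}).

\step4 \emph{The contradiction.} Let $\tau$ be the first time at which the total variation of the drifts of $Y^+$ and $Y^-$ reaches a given level, capped at $T$. Fix $t\le r<r'\le T$ and $\Lambda\in\cF_r$. With $v$ as in Step 3, put $V_s=v(s,X_s)$ and
\[
\Theta:=\max_p(Y^{+,p}-V^p)+\max_p(V^p-Y^{-,p}).
\]
Then $\eta\le\Theta\le\eta+2|V-Y^-|$. By Lemma \ref{barrier}, $(\Theta+R)_{\cdot\wedge\tau}$ is a submartingale on $[t,r']$. Use this on the event $\Lambda\cap\{\tau>r\}$, together with (\ref{steer}), and let $\eps\to0$. We obtain
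\[
\E\Big[\ind_\Lambda\int_{r\wedge\tau}^{r'\wedge\tau}(dA^\eta+dR)\Big]\ge-C\,\P(\Lambda\cap\{r<\tau<r'\}).
\]
Let $F'$ be a finite disjoint union of rectangles $(r,r']\times\Lambda$. The corresponding events on the right are disjoint, so
\[
\E\int_t^\tau\ind_{F'}\,(dA^\eta+dR)\ge-C\,\P(\tau<T).
\]
The left-hand side is a finite signed measure in $F'$. By the monotone class theorem the inequality holds for all predictable sets, and in particular for $F$. By (\ref{onF}), it then reads $\E\int_t^\tau\ind_F\,\eta\,d\nu\le C\,\P(\tau<T)$. Letting the level tend to infinity, we get $\E\int_t^T\ind_F\,\eta\,d\nu=0$, which is false.
\end{proof}

We can now state the main result of the paper.

\begin{thm}\label{main}
Assume (H0) and (H4$\,'$).
\begin{itemize}
\item[(i)] Under (H5), the system (\ref{minmax}) is well posed if and only if (C) holds.
\item[(ii)] Without (H5), condition (N) is sufficient for well-posedness and condition (C) is necessary.
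\item[(iii)] Suppose that the system is well posed, and let $(f,h)$ satisfy (H1) and (H3). Then the solution is continuous and $\cD$-valued, and it is also the unique viscosity solution of (\ref{maxmin}) in $\Pi_g$. If (H2) holds too, both schemes converge to it locally uniformly, and every subsolution in $\Pi_g$ lies below every supersolution in $\Pi_g$.
\end{itemize}
\end{thm}

\begin{proof}
Everything except the last sentence follows from Theorem \ref{comparison} and Propositions \ref{fixedpoint} and \ref{necessity}. Under (H2), the limits $\bar v$ and $\uv$ are solutions, so both equal the unique one. Proposition \ref{extremal} gives the comparison, and Dini's theorem gives the locally uniform convergence.
\end{proof}

Under the no free loop property all the sets $\Sigma_\gamma$ are empty, by (\ref{incl}). So (N) holds trivially in the setting of \cite{DHM,DHMZ}.

\section{Explicit criteria and examples}

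We begin with the case where each player has a single cost function. The number of modes is arbitrary.

\begin{cor}\label{flat}
Let $\ug_{ii'}=\ug$ and $\bar g_{jj'}=\bar g$ for all $i\ne i'$ and $j\ne j'$, where $\ug$ and $\bar g$ are positive continuous functions in $\Pi_g$. Then (\ref{minmax}) is well posed if and only if the set $\{\ug=\bar g\}$ is $(\ug\wedge\bar g)$-negligible.
\end{cor}

\begin{proof}
Put $c=\ug\wedge\bar g$. By Lemma \ref{geom}(iv), a tight loop alternates between lower and upper arrows. So if $\Sigma_\gamma\neq\emptyset$, then $\uG_\gamma=n\ug$ and $\bar G_\gamma=n\bar g$ for some $n$, and $\Sigma_\gamma\subset\{\ug=\bar g\}$. By Lemma \ref{scalar}, the stated condition implies (N).

Conversely, suppose that for some $N$ and some starting point, $\mu^N$ charges $F=\{s:\ c_N=\ug=\bar g\text{ at }(s,X_s)\}$ with positive probability. Call $1$ and $2$ two modes of each player, and define $y_0$ by
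\begin{equation}\label{y0}
y_0^{11}=y_0^{22}=-\tfrac12,\qquad y_0^{12}=y_0^{21}=\tfrac12,\qquad y_0^p=0\ \text{ otherwise}.
\end{equation}
The function $c_Ny_0$ is $\cD$-valued and gives a test process. On $F$, the four modes in (\ref{y0}) form a free block, with $S^+=\{11,22\}$ and $S^-=\{12,21\}$. If $F$ is not a.s.\ Lebesgue-null, (C1) fails. Otherwise the drift on $F$ is $y_0\,d\mu^N$, and (C2) fails.
\end{proof}

This settles the two examples of the Introduction. For $c=1$ we have $d\mu^N=N\,ds$. For $c=1+|x|$, the local time of $X$ at $0$ is added to it.

For general costs, (\ref{incl}) and Lemma \ref{scalar} show that it is enough to test the costs of one player:
\begin{equation}\label{oneplayer}
\text{(N) holds if each }\Sigma_\gamma\text{ is }\uG_\gamma\text{-negligible or }\bar G_\gamma\text{-negligible.}
\end{equation}

\begin{cor}\label{suff}
(i) The system is well posed if, from every starting point, the set $\{s:(s,X_s)\in\Sigma_0\}$ is a.s.\ countable. If the costs of one player are $\cC^{1,2}$, it is enough that this set be a.s.\ Lebesgue-null.

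(ii) Suppose that, for all $t<s$ and all $x$, the law of $X^{t,x}_s$ is absolutely continuous with respect to that of $X^{0,0}_s$. This holds when $X$ has positive transition densities. Then the system with costs $(\ug,\theta\bar g)$ is well posed for all but countably many $\theta>0$.
\end{cor}

\begin{proof}
(i) The measure $d\mu^N$ has no atoms. If $c\in\cC^{1,2}$, it is absolutely continuous, by (\ref{touch}) applied to $c_N(s,X_s)\le c(s,X_s)$. We conclude by (\ref{incl}) and (\ref{oneplayer}).

(ii) Let $\gamma$ have arrows of both types, so that $\bar G_\gamma>0$, and take $c=\uG_\gamma$. The sets $\Sigma^\theta=\{\uG_\gamma=\theta\bar G_\gamma\}$ are pairwise disjoint. Let $\phi^{N,\theta}(t,x)=\E\int_t^T\ind_{\Sigma^\theta}(r,X_r)\,d\mu^N_r$. Since $\mu^N_T$ is integrable, for all $\theta$ outside a countable set we have $\phi^{N,\theta}(0,0)=0$ for every $N$. By the Markov property,
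\[
\E\int_s^T\ind_{\Sigma^\theta}(r,X_r)\,d\mu^N_r=\E\big[\phi^{N,\theta}(s,X^{t,x}_s)\big],\qquad t<s\le T.
\]
For such $\theta$ this vanishes when $(t,x)=(0,0)$, and hence for all $(t,x)$ by absolute continuity. Letting $s\downarrow t$, we see that $\Sigma^\theta$ is $\uG_\gamma$-negligible. There are finitely many loops, and (\ref{oneplayer}) applies.
\end{proof}

Between the two cases of part (i) lies a whole scale, which we now describe for the heat operator. Let $\cH^\beta$ be the $\beta$-dimensional Hausdorff measure for the metric $|t-t'|^{1/2}+|x-x'|$. For $0<\alpha<2$, let $\cC^\alpha$ be the class of bounded functions $g$ on $Q$ for which there are $C$ and functions $g_r\in\cC^{1,2}$, $0<r\le1$, such that
\[
|g-g_r|\le Cr^\alpha,\qquad |\partial_tg_r|+|D^2_{xx}g_r|\le Cr^{\alpha-2}.
\]
This is the parabolic H\"older class when $\alpha\ne1$, and the Zygmund class when $\alpha=1$.

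\begin{thm}\label{haus}
Let $b=0$, let $\sigma$ be the identity matrix of size $k=d$, and let $0<\alpha<2$. For a closed set $\Sigma\subset Q$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cH^{k+\alpha}(\Sigma)=0$.
\item[(b)] The system (\ref{minmax}) is well posed for all sets of modes and all costs satisfying (H4$\,'$) such that $\Sigma_0\subset\Sigma$ and the costs of one player belong to $\cC^\alpha$.
\end{itemize}
If (a) fails, there is a system with two modes per player, all costs in $\cC^\alpha$, $\Sigma_0=\Sigma$ and $f=0$, which has infinitely many bounded continuous solutions.
\end{thm}

\begin{proof}
\step1 Assume (a). By (\ref{oneplayer}), it suffices to show that $\Sigma$ is $c$-negligible for every non-negative $c\in\cC^\alpha$. Fix $(t,x)$, $N$ and $\eps>0$. Let $K\subset Q\cap\{s\ge t+\eps\}$ be a closed set of diameter at most $r\le1$, and let $(s_0,x_0)\in K$. Let $\tau$ be the first time at which $(s,X_s)\in K\cap\{c_N=c\}$, and let $\tau'=(\tau+r^2)\wedge T$. On $\{\tau\le T\}$,
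\[
\E[\mu^N_{\tau'}-\mu^N_\tau|\cF_\tau]\le\E[c(\tau',X_{\tau'})-c(\tau,X_\tau)|\cF_\tau]+Nr^2\le Cr^\alpha,
\]
by It\^o's formula for the smooth approximation of $c$ at scale $r$.

Extend the Brownian motion $X$ beyond $T$. Given $\tau\le T$, the point $X_{s_0+r^2}$ lies within $2r$ of $x_0$ with a probability bounded below by a positive constant. The density of $X_{s_0+r^2}$ is at most $(2\pi\eps)^{-k/2}$. Hence $\P(\tau\le T)\le C_\eps r^k$, and
\[
\E\int_t^T\ind_K(s,X_s)\,d\mu^N_s\le C_\eps r^{k+\alpha}.
\]
Summing over covers of $\Sigma\cap\{s\ge t+\eps\}$ and then letting $\eps\to0$, we obtain (b).

\step2 Assume that $\cH^{k+\alpha}(\Sigma)>0$. The slice $\{s=0\}$ has dimension $k$, so some compact set $K\subset\Sigma\cap\{s>0\}$ has positive measure. By Frostman's lemma in compact metric spaces (\cite{Ma}, Theorem 8.17), $K$ carries a finite measure $m\ne0$ which gives mass at most $Cr^{k+\alpha}$ to every ball of radius $r$. Let $\mathsf p$ be the heat kernel, extended by zero to non-positive times, and put
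\[
\Upsilon(t,x):=\int\mathsf p(s-t,x'-x)\,m(ds,dx').
\]
The kernel is smooth away from the origin and parabolically homogeneous of degree $-k$. Let $\Upsilon_r$ be obtained by cutting it off smoothly near the origin at scale $r$. Summing over dyadic shells, we get
\[
|\Upsilon-\Upsilon_r|\le C\sum_{n\ge0}(2^{-n}r)^{\alpha},\qquad |\partial_t\Upsilon_r|+|D^2_{xx}\Upsilon_r|\le C\sum_{n\ge0}(2^nr)^{\alpha-2}.
\]
So $\Upsilon\in\cC^\alpha$. Moreover $\Upsilon(T,\cdot)=0$ and $\Upsilon(0,0)>0$. By the semigroup property, $\Upsilon(s,X_s)$ is a supermartingale. Thus $\Upsilon$ is a viscosity supersolution of $-\partial_t\Upsilon-\cL\Upsilon=0$, and it is a classical solution outside $K$.

Let $\chi\ge0$ be a bounded smooth function with bounded derivatives and zero set $\Sigma$. Give each player two modes, with the costs $\ug=1+\sup\Upsilon-\Upsilon$ and $\bar g=\ug+\chi$. Then $\Sigma_0=\Sigma$. With $y_0$ as in (\ref{y0}), consider
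\[
v^p_\theta:=y_0^p\,\ug+\theta\,\Upsilon,\qquad|\theta|\le\tfrac12.
\]
These functions are $\cD$-valued and have the same terminal value. The components $11$ and $22$ equal their lower obstacles everywhere and are supersolutions of the heat equation. The components $12$ and $21$ are subsolutions of it, solve it outside $K$, and equal their upper obstacles on $K$. Hence every $v_\theta$ solves (\ref{minmax}) with $f=0$.
\end{proof}

Our last example shows that (N) is not necessary in general, and that (H5) cannot be dropped from Theorem \ref{main}(i).

\begin{exa}\label{ex}
Let $b=0$ and $\sigma=0$. Let $w:[0,T]\to[-\frac14,\frac14]$ be continuous and nowhere differentiable, with no point of increase or decrease in $(0,T)$. A small multiple of a typical Brownian path has these properties (\cite{MP}, Theorems 1.30 and 5.14). For $n\in\{2,4\}$, take $\Gamma^1=\Gamma^2=\mathbb Z/n\mathbb Z$ and
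\[
\ug_{i,i+1}=1-(-1)^iw(t),\qquad \bar g_{j,j+1}=1+(-1)^jw(t),
\]
all other costs being equal to $10$.

\medskip\noindent\emph{Condition (C) holds in both cases.} A test process is now a continuous function of bounded variation. Arrows of cost $10$ are never tight. So the first coordinate of a tight loop goes all around $\mathbb Z/n\mathbb Z$. Consequently the inequalities
\[
\max_j\,(Y^{2,j}-Y^{1,j})-1\ \le\ w\ \le\ 1-\max_j\,(Y^{1,j}-Y^{0,j})
\]
are equalities whenever there is a free block. The outer functions are differentiable almost everywhere, and $w$ would be differentiable at any interior time where they are differentiable and equal. This proves (C1).

Next use $\nu$ as the time variable, which makes $Y$ Lipschitz. The same argument shows that $dw/d\nu$ exists at $\nu$-almost every time with a free block. It is zero there, since $w$ has no point of increase or decrease. A tight slack is at its minimum, so its derivative vanishes. Thus $\dot A^p=\dot A^q$ along every tight arrow. By Lemma \ref{geom}(iii), a tight path joins $S^+$ to $S^-$, and (C2) follows.

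\medskip\noindent\emph{For $n=2$ the system is well posed}, because (H5) holds trivially. Yet $\Gamma$ is a free block at every point of $Q$, for the vector $y^{01}=y^{10}=1$, $y^{00}=-y^{11}=w(t)$. So (N) fails. If $w$ is replaced by any one of its values, (C1) fails and well-posedness is lost.

\medskip\noindent\emph{For $n=4$ the system is not well posed.} Take $f^{i+1,i}=1$, $f^{i,i+1}=-1$ and $f^p=0$ otherwise. For $|\theta|\le1\wedge T^{-1}$, put
\[
v^{ii}=(-1)^iw+\theta(T-t),\quad v^{i+1,i}=1+\theta(T-t),\quad v^{i,i+1}=-1+\theta(T-t),\quad v^{i,i+2}=0.
\]
This function is $\cD$-valued, and its terminal value does not depend on $\theta$. We have $v^{ii}=L^{ii}[v]=U^{ii}[v]$, so the diagonal equations hold for any test function. Next, $v^{i+1,i}=U^{i+1,i}[v]$ with $H^{i+1,i}[v]=\theta-1\le0$, and $v^{i,i+1}=L^{i,i+1}[v]$ with $H^{i,i+1}[v]=\theta+1\ge0$. Finally $H^{i,i+2}[v]=0$. So every such $\theta$ gives a continuous solution. The diagonal components are not semimartingales, which is why (C) does not detect these solutions.
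\end{exa}

\section{Appendix}

\noindent\textbf{A1}. \emph{Systems with obstacles on one side} (Hamad\`ene and Morlais \cite{HM}; see also \cite{DHM}, Proposition 3.2 and Appendix A2).

Assume (H0). Consider a finite set of modes and continuous costs $g_{pq}\ge0$ in $\Pi_g$ whose sum along every loop is positive. Let the generator satisfy (H1) and (H2). Let $h\in\Pi_g$ be continuous, with $h^p\ge\max_{q\ne p}(h^q-g_{pq}(T,\cdot))$. Then, for the system
\[
\min\Big\{v^p-\max_{q\ne p}(v^q-g_{pq}),\ H^p[v]\Big\}=0,\qquad v^p(T,\cdot)=h^p,
\]
every subsolution in $\Pi_g$ lies below every supersolution in $\Pi_g$, and there is a continuous solution $v\in\Pi_g$. The process $v(s,X_s)$ solves the associated system of reflected backward SDEs, with continuous reflection terms.

The solution has a polynomial bound that does not depend on the costs. Indeed, it lies between the solutions of the scalar equations built from the minima and from the maxima of the data. The result therefore covers (\ref{dec}), where some switches are forbidden: it is enough to give these switches a polynomial cost so large that they are never tight for the functions under consideration.

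\medskip\noindent\textbf{A2}. \emph{Backward SDEs with one barrier} (El Karoui \emph{et al.}\ \cite{EK}).

Let $M$ be a continuous adapted process with $\sup_s|M_s|\in L^2$, and let $\varphi:\R^d\to\R$ be Lipschitz. There is a unique square integrable triple $(\hat M,\hat Z,\kappa)$ such that $\hat M\ge M$, $\hat M_T=M_T$ and $d\hat M=-\varphi(\hat Z)\,ds-d\kappa+\hat Z\,dB$, where $\kappa$ starts from zero, is continuous and non-decreasing, and is carried by $\{\hat M=M\}$. For constant $\varphi$, the process $\hat M$ is the value of the corresponding optimal stopping problem. If $M_s$ is a continuous function of $(s,X_s)$ of polynomial growth, so is $\hat M_s$. The facts stated after (\ref{cN}) correspond to $M_s=-c(s,X_s)$ and $\varphi=-N$.

\medskip\noindent\textbf{A3}. \emph{Semimartingales on random open sets.}

A random open set is a set $O=\{s\in[t,T]:\xi_s>0\}$, where $\xi$ is continuous and adapted. A stochastic interval $[\rho,\tau]$ is said to lie in $O$ if this inclusion holds on $\{\rho<\tau\}$. The relative interiors of countably many such intervals cover $O$. A continuous adapted process $V$ is a \emph{semimartingale on $O$} if $V_{\cdot\wedge\tau}-V_{\cdot\wedge\rho}$ is a semimartingale for each interval lying in $O$. Then $dA^V$ and $Z^V$ are well defined on $O$.

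This property is local. Suppose that it holds on countably many random open sets which cover $[\rho,\tau]$, and enumerate their covering intervals. Let $\tau_n$ be the first exit time after $\rho$ from the union of the first $n$ intervals, capped at $\tau$. Then $V$ is a semimartingale on $[\rho,\tau_n]$, and by compactness $\tau_n=\tau$ for large $n$, a.s. So $V$ is a semimartingale on $[\rho,\tau]$.

For a non-negative continuous semimartingale $\xi$, Tanaka's formula shows that $\int\ind_{\{\xi=0\}}d\xi$ is half the local time of $\xi$ at $0$ (\cite{RY}, Chapter VI). Applied to $V'-V$, this gives (\ref{touch}).

The last lemma is an elementary variant of the limit theorem of Peng (\cite{Pe}).

\begin{lem}\label{closure}
Let $\varphi(s,\omega,z)$ be progressively measurable and uniformly Lipschitz in $z$, with $\varphi(\cdot,0)$ continuous. Let $V^n$ be continuous semimartingales on $[\rho,\tau]$ such that $dA^{V^n}\ge-\varphi(s,Z^{V^n})\,ds$. Assume that all $|V^n|$ are dominated by one continuous adapted process, and that $V^n\to V$ uniformly, a.s. Then $V$ is a semimartingale on $[\rho,\tau]$ and satisfies the same inequality. The statement also holds with the inequalities reversed.
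\end{lem}

\begin{proof}
By stopping, we may assume that $|V^n|+|\varphi(\cdot,0)|\le C_0$ on the interval. Write $dV^n=-\varphi(s,Z^n)\,ds+dK^n+Z^ndB$, with $K^n$ non-decreasing and $K^n_\rho=0$. It\^o's formula for $(V^n+C_0)^2$ gives, first along a localizing sequence,
\[
\E\int|Z^n|^2ds\le4C_0^2+4C_0\,\E\int|\varphi(s,Z^n)|\,ds.
\]
Hence $(Z^n)$ is bounded in $L^2(ds\otimes d\P)$. By the equation, $(K^n_\tau)$ is then bounded in $L^2$. It\^o's formula for $(V^n-V^m)^2$ now yields
\[
\E\int_\rho^\tau|Z^n-Z^m|^2ds\le C\,\Big\|\ind_{\{\rho<\tau\}}\sup_{[\rho,\tau]}|V^n-V^m|\Big\|_{L^2}\longrightarrow0.
\]
So $Z^n$ converges in $L^2(ds\otimes d\P)$, and $K^n$ converges uniformly in $L^2$ to a continuous non-decreasing process. This proves the first claim. For the reversed inequalities, consider $-V^n$.
\end{proof}

\end{document}
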